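# Lossy compression via the Viterbi algorithm: explicit coefficients and sharp limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalali, Montanari and Weissman showed that one pass of the Viterbi algorithm with contexts of length $k=o(\log n)$ gives a universal lossy compressor, provided its coefficients come from a high-dimensional concave minimization. We remove that minimization. A closed-form table of coefficients, independent of the data, the slope and the distortion measure, achieves the rate-distortion performance of every stationary ergodic source whenever $k\to\infty$ and $|\hat{\mathcal X}|^k=o(n)$. Even exhaustive search needs both conditions. A second table, computed from the data faster than the Viterbi pass itself, comes within $O(\log(Sk)/k)$ of every $S$-state model on every individual sequence. In particular, it matches exhaustive search of any order $j=o(k)$. For binary sequences under Hamming distortion we prove matching limits at every slope. A data-independent table cannot match order $j$ once $2^j/k\to\infty$. If sparse noisy parities are hard and $k/\log\log n\to\infty$, no polynomial-time method can go beyond $j=o(k)$.

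## I. Introduction

Let $\mathcal X$ and $\hat{\mathcal X}$ be finite source and reconstruction alphabets, with $A=|\hat{\mathcal X}|\ge2$, and let $d:\mathcal X\times\hat{\mathcal X}\to[0,d_{\max}]$ be a distortion measure. For words, write $d(u,v)=\sum_i d(u_i,v_i)$ and $d_n(x^n,y^n)=d(x^n,y^n)/n$. Logarithms are binary, and $h$ is the binary entropy function.

A lossy code maps $x^n$ to a prefix-free codeword of $\ell$ bits, from which the decoder produces $\hat x^n$. At slope $\alpha>0$ its cost is $\ell/n+\alpha d_n(x^n,\hat x^n)$. For a stationary ergodic source $\mathbf X$ with rate-distortion function $R(D,\mathbf X)$, the least asymptotic cost is
$$C=\min_D\,[R(D,\mathbf X)+\alpha D].$$
A family of codes is fixed-slope universal if it attains $C$ for every such source. We ask how well the Viterbi algorithm can do in this problem when its branch weights must be found efficiently.

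### A. Related prior work

Universal lossy codes for individual sequences and for ergodic sources go back to Ziv [3] and to Ornstein and Shields [4], among others. Yang, Zhang and Berger [5] introduced the fixed-slope approach, and Merhav [6] has recently revisited the finite-state setting. These constructions involve searches of exponential size.

Jalali and Weissman [7] minimize conditional empirical entropy plus distortion by simulated annealing, with no useful bound on the number of iterations. Near-linear time can be obtained by coding sub-blocks of length $O(\log n)$ separately, as done for memoryless sources in [8], [9]. Applied to a universal code, this device pays the cost of learning in every sub-block. Its guarantee then covers only context lengths $j=O(\log\log n)$.

The closest work is that of Jalali, Montanari and Weissman [1], [2], who linearize the empirical entropy of order $k$ and minimize the resulting cost by the Viterbi algorithm. Their main result [1, Theorem 2] gives universality for $k\to\infty$, $k=o(\log n)$. It has no rate of convergence, and its coefficients require a concave minimization in $(|\mathcal X|A)^{k'}$ variables with $k'/k\to\infty$. As a substitute they propose an iteration, and they ask whether lowering the slope gradually makes it reach the global minimum.

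For lossless prediction of hidden Markov processes with $S$ states, Sharan et al. [10] showed that memory $k$ loses at most $(\log S)/k$. Han, Jiang and Wu [11] obtained risk $O(\log S/\log n)$ in polynomial time. For binary outputs, their conditional lower bound is smaller by a factor $\log\log n$. Both papers embed noisy parities in a hidden Markov model, following Mossel and Roch [12].

In this paper we improve [1, Theorem 2] as follows.

1. The concave minimization is replaced by a closed-form table (Theorem 1) or by a greedy procedure (Theorem 2). The procedure takes linear time throughout the range of $k$ treated in [1].
2. The greedy table has redundancy $O(\log(Sk)/k)$ against all $S$-state models, uniformly over sequences, slopes and distortion measures.
3. The range $k=o(\log n)$ becomes $A^k=o(n)$, which is sharp for exhaustive search (Theorem 3).
4. Each table competes with essentially the largest order possible for its kind. This is unconditional for data-independent tables (Theorem 4). For polynomial-time methods it rests on a hardness assumption (Theorem 5).

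We also answer the question about decreasing slopes in the negative (Proposition 1).

Several ingredients are borrowed. The closed-form table averages a universal code over a window, as in the passage from compression to prediction in [11]. The greedy procedure adapts the one for minimum-entropy set cover [13], [14]. The existence of quantizers with a logarithmic gap to the rate-distortion function is known [15]. Theorem 4 exploits the Wyner–Ziv rate loss [16], and Theorem 5 builds on the embeddings in [10]–[12].

### B. Organization of this paper

Section II collects properties of the conditional empirical entropy. Section III recalls the exhaustive search and its linearization. Section IV gives the closed-form coefficients. Section V gives the data-dependent coefficients and the universality theorem. Section VI contains the lower bounds, and Section VII concludes. Two longer proofs are in the appendices.

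## II. Conditional empirical entropy and its properties

As in [1], indices of $y^n\in\hat{\mathcal X}^n$ are read modulo $n$, and $k<n$. If $I$ is uniform on $\{1,\dots,n\}$, the process $Z_t=y_{I+t}$ is stationary. Define
$$H_k(y^n)=H(Z_0\mid Z_{-k}^{-1}).$$
This is nonincreasing in $k$, so the chain rule gives
$$(k+1)H_k(y^n)\le H(Z_0^k).\tag{1}$$
A *kernel of order $k$* is a conditional pmf of a letter given $k$ letters. By Gibbs' inequality,
$$H_k(y^n)=\min_q\frac1n\sum_{i=1}^n\log\frac1{q(y_i\mid y_{i-k}^{i-1})},\tag{2}$$
where the minimum over kernels is attained by the empirical kernel $q_y$.

### A. Relation to code length

For $0\le j<K$, let $Q_{j,K}$ be the following pmf on $\hat{\mathcal X}^K$. The first $j$ letters are uniform, and each later letter is predicted by Laplace's add-one rule within its context of length $j$. For every word $w$ and every kernel $q$ of order $j$,
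$$\log\frac1{Q_{j,K}(w)}\le\sum_{i=j+1}^K\log\frac1{q(w_i\mid w_{i-j}^{i-1})}+K\rho(j,K),\tag{3}$$
where
$$\rho(j,K)=\frac{j\log A+A^{j+1}\log(1+KA^{-j})}{K}.$$
Indeed, in a context visited $\nu$ times, the add-one rule assigns at least $\binom{\nu+A-1}{A-1}^{-1}\ge(\nu+1)^{-A}$ times the maximum likelihood. Jensen's inequality over the $A^j$ contexts then gives (3). Note that $\rho(j,K)\to0$ when $A^j=o(K)$.

Arithmetic coding with $Q_{k,n}$ therefore gives a prefix code with lengths
$$\ell(y^n)\le nH_k(y^n)+n\rho(k,n)+2.\tag{4}$$
Our encoders describe their reconstructions with this code.

### B. Periodically varying kernels

A block code uses the position within the current block. The next lemma bounds the cost of not knowing that position.

**Lemma 1.** Let $\mu\le k$, let $q_0,\dots,q_{T-1}$ be kernels of order $\mu$, and put $\phi_i=(i-1)\bmod T$ for $1\le i\le n$. Then
$$H_k(y^n)\le\frac1n\sum_{i=1}^n\log\frac1{q_{\phi_i}(y_i\mid y_{i-\mu}^{i-1})}+\frac{\log(T+k-\mu)}{k-\mu+1}.$$

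*Proof.* Let $g=k-\mu+1$ and $\Phi_t=\phi_{I+t}$, with indices modulo $n$. The pair $(Z_t,\Phi_t)$ is stationary. Only $g-1$ windows of length $g$ wrap around, so $\Phi_1^g$ takes at most $T+g-1$ values. Hence
$$gH_k(y^n)\le H(Z_1^g\mid Z_{1-\mu}^0)\le\log(T+g-1)+\sum_{t=1}^gH(Z_t\mid Z_{t-\mu}^{t-1},\Phi_t).$$
The first inequality holds because each term of the chain rule conditions on at most $k$ letters. By stationarity and Gibbs' inequality, each summand on the right is at most the average in the statement. ∎

## III. Exhaustive search and the linearized cost

Given $x^n$, define the *energy* of $y^n$ and its minimum by
$$\mathcal E_k(y^n)=H_k(y^n)+\alpha d_n(x^n,y^n),\qquad \mathcal E_k^*(x^n)=\min_{y^n}\mathcal E_k(y^n).$$
Exhaustive search of order $k$ outputs a minimizer. For a table of coefficients $\lambda$ indexed by $\hat{\mathcal X}^{k+1}$, the linearized cost is
$$\mathcal L_\lambda(y^n)=\frac1n\sum_{i=1}^n\left[\lambda(y_{i-k}^i)+\alpha d(x_i,y_i)\right].$$

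A *Viterbi pass pinned at* $\mathbf b\in\hat{\mathcal X}^k$ minimizes $\mathcal L_\lambda$ over the sequences that end in $\mathbf b$, breaking ties lexicographically. This is a shortest-path problem from state $\mathbf b$ to state $\mathbf b$, and it takes $O(nA^{k+1})$ arithmetic operations. Pinning only serves to handle the cyclic convention in one pass. All our results also hold for the unrestricted minimizer.

For a sequence $z^n$, let $\lambda_z=\log(1/q_z)$, with the value $+\infty$ on words absent from $z^n$. Let $\hat x^n$ be the output of a pass with this table, pinned at the last $k$ letters of $z^n$. By (2),
$$\mathcal E_k(\hat x^n)\le\mathcal L_{\lambda_z}(\hat x^n)\le\mathcal L_{\lambda_z}(z^n)=\mathcal E_k(z^n).\tag{5}$$
This is the descent property of [1, Theorem 3].

We will use a benchmark stronger than exhaustive search. An *$S$-state model* consists of an initial state and probabilities $W(b,s'\mid s)$ of emitting $b\in\hat{\mathcal X}$ and moving from state $s$ to state $s'$. Let $W(y^n)$ be the probability that it emits $y^n$, and define
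$$F_S(x^n)=\min_W\,-\frac1n\log\sum_{y^n}W(y^n)\,2^{-\alpha d(x^n,y^n)}.$$
Keeping one term of the sum shows that $F_S$ is at most the ideal cost of any $S$-state trellis code, even one designed for $x^n$. Taking contexts as states gives
$$F_{A^j}(x^n)\le\mathcal E_j^*(x^n).\tag{6}$$

Finally, for a pmf $Q$ on $\hat{\mathcal X}^L$ put
$$G_Q(u)=-\log\sum_vQ(v)\,2^{-\alpha d(u,v)}.$$
The standard variational form of the rate-distortion function [17] reads
$$C=\inf_LC_L,\qquad C_L=\frac1L\min_{P_{Y^L|X^L}}\left[I(X^L;Y^L)+\alpha\,\mathrm E\,d(X^L,Y^L)\right]=\frac1L\min_Q\mathrm E\,G_Q(X^L).\tag{7}$$

## IV. Coefficients that do not depend on the data

For $w\in\hat{\mathcal X}^{k+1}$ define
$$\bar Q(w)=\frac1{k+1}\sum_{j=0}^kQ_{j,k+1}(w),\qquad \lambda^{\rm u}(w)=\frac1{k+1}\log\frac1{\bar Q(w)}.$$
This table depends only on $A$ and $k$.

**Theorem 1.** For every $x^n$, every pin and every $j\le k$, the output of the Viterbi pass with $\lambda^{\rm u}$ satisfies
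$$\mathcal E_k(\hat x^n)\le\mathcal E_j^*(x^n)+\rho(j,k+1)+\frac{\log(k+1)}{k+1}+\frac kn\bigl(2\log(2A)+\alpha d_{\max}\bigr).$$

*Proof.* Fix $y^n$. By (1) and Gibbs' inequality, $H_k(y^n)\le\mathrm E\,\lambda^{\rm u}(Z_0^k)$. In the other direction, use $\bar Q\ge Q_{j,k+1}/(k+1)$ and apply (3) to $Z_0^k$ with the empirical kernel of order $j$ of $y^n$. Each summand in (3) then has mean $H_j(y^n)$. Thus
$$\mathcal E_k(y^n)\le\mathcal L_{\lambda^{\rm u}}(y^n)\le\mathcal E_j(y^n)+\rho(j,k+1)+\frac{\log(k+1)}{k+1}.$$
Apply the left inequality to $\hat x^n$ and the right one to a minimizer of $\mathcal E_j$.

It remains to account for the pin. Since $Q_{k,k+1}$ is uniform, $0\le\lambda^{\rm u}\le\log(2A)$. Overwriting the last $k$ letters of the minimizer by the pin changes at most $2k$ windows and $k$ distortion terms, which gives the last term. ∎

## V. Computing the coefficients

Theorem 1 competes with order $j$ when $A^j=o(k)$. Using the data extends this to $j=o(k)$.

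Fix $1\le L\le k$, and put $r=\lceil n/L\rceil$ and $P=\lceil L\log A\rceil$. Cut $x^n$ into blocks $u_1,\dots,u_r$ of length $L$. If the last block is short, $d(u_r,v)$ ignores the surplus letters of $v\in\hat{\mathcal X}^L$. Let
$$c(i,v)=\alpha d(u_i,v)-\alpha\min_{v'}d(u_i,v')\ge0.$$
The following procedure assigns a word $v_i$ and a price $p_i$ to each block.

1. For $p=0,1,\dots,P-1$ in turn, go through all pairs $(\tau,v)\in\{0,\dots,p\}\times\hat{\mathcal X}^L$. Let $B$ be the set of unassigned $i$ with $c(i,v)\le\tau$. If $|B|\ge r2^{\tau-p}$, set $v_i=v$ and $p_i=p$ for all $i\in B$.
2. Give each remaining $i$ the price $p_i=P$ and a word $v_i$ with $c(i,v_i)=0$.
3. Let $z^n$ consist of the first $n$ letters of $v_1\cdots v_r$. Run one Viterbi pass with $\lambda_z$, pinned at the last $k$ letters of $z^n$.

We call $\lambda_z$ the *greedy table*.

**Lemma 2.** There is a pmf $Q'$ on $\hat{\mathcal X}^L$ such that, for every pmf $Q$,
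$$\sum_{i=1}^r\left[\log\frac1{Q'(v_i)}+\alpha d(u_i,v_i)\right]\le\sum_{i=1}^rG_Q(u_i)+2r\log(2P+2).$$

*Proof.* Let $Q'$ be the average of the uniform pmf and the empirical pmf of $v_1,\dots,v_r$. If $i$ is assigned at $(p,\tau,v)$, then $Q'(v)\ge2^{\tau-p-1}$ and $c(i,v)\le\tau$. If it is assigned in step 2, then $Q'(v_i)\ge2^{-P-1}$ and $c(i,v_i)=0$. In both cases
$$\log\frac1{Q'(v_i)}+c(i,v_i)\le p_i+1.\tag{8}$$

Next we show that, for every $v$,
$$\frac1r\sum_i2^{p_i-c(i,v)}\le2(P+1)^2.\tag{9}$$
Fix integers $0\le\tau<p\le P$, and suppose that some indices have $p_i=p$ and $\lceil c(i,v)\rceil=\tau$. All of them belonged to $B$ at $(p-1,\tau,v)$ and stayed unassigned. So there are fewer than $r2^{\tau-p+1}$ of them. Each contributes at most $2^{p-\tau+1}$ to the sum, for a total of at most $4r$.

There are $P(P+1)/2$ such pairs $(\tau,p)$. Every other index has $\lceil c(i,v)\rceil\ge p_i$ and contributes at most $2$. The sum is thus at most $2rP(P+1)+2r$, which proves (9).

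Average (9) over $v\sim Q$, take logarithms, and apply Jensen's inequality to the average over $i$. This gives
$$\sum_ip_i\le-\sum_i\log\sum_vQ(v)2^{-c(i,v)}+r\log\bigl(2(P+1)^2\bigr).$$
Combine this with (8) and add $\alpha\sum_i\min_vd(u_i,v)$ to both sides. ∎

**Theorem 2.** For every $x^n$ and every $S\ge1$, the output $\hat x^n$ of the procedure satisfies
$$\mathcal E_k(\hat x^n)\le F_S(x^n)+\frac rn\log\bigl(4S(P+1)^2\bigr)+\frac{\log(k+1)}{k-L+2}.\tag{10}$$
For $L=\lceil k/2\rceil$, which is our default choice, this gives
$$\mathcal E_k(\hat x^n)\le F_S(x^n)+c_A\frac{\log(2Sk)}k,\qquad \mathcal E_k(\hat x^n)\le\mathcal E_j^*(x^n)+c_A\frac{j\log A+\log(2k)}k\tag{11}$$
for all $S$ and $j$, where $c_A$ depends only on $A$. For fixed alphabets the table is then computed in $O(nkA^{k/2}+A^{k+1})$ operations, and in $O(n)$ operations if $k=o(\log n)$.

*Proof.* Factor $Q'$ letter by letter into $L$ kernels of order $L-1$, and apply Lemma 1 to $z^n$ with $T=L$. Together with (5) and Lemma 2, this yields for every $Q$
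$$\mathcal E_k(\hat x^n)\le\mathcal E_k(z^n)\le\frac1n\sum_iG_Q(u_i)+\frac{2r}n\log(2P+2)+\frac{\log(k+1)}{k-L+2}.\tag{12}$$

Let $W$ attain $F_S(x^n)$. Let $W_s$ be the law of the next $L$ letters from state $s$, and take $Q=S^{-1}\sum_sW_s$. Summing out the blocks from last to first,
$$2^{-nF_S(x^n)}\le\prod_{i=1}^r\max_s\sum_vW_s(v)2^{-\alpha d(u_i,v)}\le\prod_{i=1}^rS\,2^{-G_Q(u_i)}.$$
So $\sum_iG_Q(u_i)\le nF_S(x^n)+r\log S$, and (10) follows. For $L=\lceil k/2\rceil$ we have $r/n\le3/k$ and $k-L+2\ge k/2$. With (6), this gives (11).

Computing all $c(i,v)$ takes $O(nA^L)$ operations, and step 1 takes $O(rP^2A^L)$. If equal blocks are merged and counted with multiplicity, both take $O(n+L^2(|\mathcal X|A)^L)$. Counting the words of $z^n$ takes $O(n+A^{k+1})$. ∎

Combining (4) and (11) gives a bound on the actual code length.

**Corollary 1.** Fix $0<\epsilon<1$ and let $k=\lfloor\epsilon\log_An\rfloor$. The encoder uses $O(n^{1+\epsilon})$ operations and, uniformly in $x^n$, $S$, $\alpha$ and $d$,
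$$\frac{\ell(\hat x^n)}n+\alpha d_n(x^n,\hat x^n)\le F_S(x^n)+O\!\left(\frac{\log S+\log\log n}{\log n}\right).$$

**Remark 1.** For a stationary source, take expectations in (12) with $Q$ optimal in (7). This gives $\mathrm E\,\mathcal E_k(\hat X^n)\le C_L+O(\log(2k)/k+k/n)$. By [18], $C_L-C\le H(X^L)/L-\bar H$, where $\bar H$ is the entropy rate. For a hidden Markov source with $S$ states, the right side equals $I(X^L;X_{-\infty}^0)/L\le(\log S)/L$. The expected excess over $C$ is therefore $O(\log(2Sk)/k+k/n)$, with no dependence on the mixing time.

**Remark 2.** Suppose $\log k=o(\log S)$, $\log S=o(k)$ and $k=o(n)$. Choosing $L=k-\lceil k\sqrt{\log k/\log S}\rceil$ makes the excess in (10) equal to $(1+o(1))(\log S)/k$. No choice of coefficients improves the constant $1$ uniformly in $\alpha$.

To see this, take binary Hamming distortion. Let one period of $x^n$ be the concatenation of the words $0^kv$ over all $v\in\{0,1\}^b$, and let its length $S=2^b(k+b)$ divide $n$. Then $F_S(x^n)=0$. For $\alpha\ge n$, any change to $x^n$ costs at least $1$, so $\mathcal E_k^*(x^n)=H_k(x^n)$. Conditioning also on the position modulo $k+b$ shows that $H_k(x^n)\ge b/(k+b)$.

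We can now state the extension of [1, Theorem 2].

**Theorem 3.** (a) Let $k=k_n\to\infty$ with $A^{k_n}=o(n)$. Let $\hat X^n$ be produced by the Viterbi pass with $\lambda^{\rm u}$, by the pass with the greedy table, or by exhaustive search. Then, for every $\alpha>0$ and every stationary ergodic source,
$$H_k(\hat X^n)+\alpha d_n(X^n,\hat X^n)\longrightarrow\min_D\,[R(D,\mathbf X)+\alpha D]\quad\text{a.s.}\tag{13}$$
The same holds with $\ell(\hat X^n)/n$ in place of $H_k(\hat X^n)$.

(b) Let $\mathcal X=\hat{\mathcal X}$ with Hamming distortion. If either condition on $k_n$ fails, then exhaustive search violates (13) for some stationary ergodic source and some slope.

The proof is given in Appendix A.

## VI. Limits on approximating the optimal coefficients

In this section the alphabets are binary and $d$ is the Hamming distortion. Fix $\alpha>0$ and put
$$D_\alpha=\frac1{1+2^\alpha},\qquad C_{\rm b}=1-h(D_\alpha)+\alpha D_\alpha=1-\log(1+2^{-\alpha}).$$
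Thus $C_{\rm b}$ is the value of $C$ for fair coin flips. For a rule $x^n\mapsto\hat x^n$, let
$$\Delta_n=\max_{x^n}\left[\mathcal E_k(\hat x^n)-\mathcal E_j^*(x^n)\right],$$
where $j=j_n\le k=k_n$, $k\to\infty$ and $2^k=o(n)$.

The closed-form table has $\Delta_n\to0$ if $2^j=o(k)$, and the greedy table has $\Delta_n\to0$ if $j=o(k)$. Ideally one would have $\Delta_n\to0$ with $j=k$. We show that the two restrictions are essentially unavoidable.

### A. Data-independent coefficients

**Theorem 4.** For every $\alpha>0$ there is $\gamma>0$ with the following property. If $2^j/k\to\infty$, then every Viterbi pass whose real coefficients and pin do not depend on $x^n$ has $\liminf\Delta_n\ge\gamma$.

*Proof.* Let $U$ be a fair bit, and let $X$ be $U$ plus independent $\mathrm{Bern}(D_\alpha)$ noise. For any binary $Y$ jointly distributed with them, expanding the divergence gives
$$I(X;Y|U)+\alpha\Pr(X\ne Y)-\alpha D_\alpha=\mathrm E\,D_{\rm KL}\bigl(P_{X\oplus Y|Y,U}\,\|\,\mathrm{Bern}(D_\alpha)\bigr)\ge0.$$
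If this vanishes, then $X\oplus Y$ is $\mathrm{Bern}(D_\alpha)$ and independent of $(Y,U)$. In that case
$$D_\alpha=\Pr(X\ne U)=D_\alpha+(1-2D_\alpha)\Pr(Y\ne U),$$
so $Y=U$ and $I(U;Y|X)>0$. By compactness there is $\gamma>0$ such that, for all $Y$,
$$I(X;Y|U)+\alpha\Pr(X\ne Y)+I(U;Y|X)\ge\alpha D_\alpha+2\gamma.\tag{14}$$

Fix an integer $M\ge\max\{3,2/\gamma\}$ and let $T=Mk$. Draw fair bits $U_1,\dots,U_T$, extend them periodically to $U^n$, and add i.i.d. $\mathrm{Bern}(D_\alpha)$ noise to obtain $X^n$.

Since $j\le T/2$, two distinct positions of the cyclic word $U^T$ have the same context of length $j$ with probability $2^{-j}$. Some function of the context therefore predicts $U^n$ with expected error fraction at most $T2^{-j}+j/n\to0$. By Fano's inequality, $\mathrm E\,H_j(U^n)\to0$. Hence
$$\mathrm E\,\mathcal E_j^*(X^n)\le\alpha D_\alpha+o(1).\tag{15}$$

Now let $B$ be the set of positions in one complete period. Given $X_B$ and the first and last $k$ letters of $\hat X_B$, the remaining letters of $\hat X_B$ form the lexicographically first minimizer of a known cost. So $H(\hat X_B|X_B)\le2k$. The pairs $(U_i,X_i)$, $i\in B$, are independent, and thus
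$$\sum_{i\in B}I(U_i;\hat X_i|X_i)\le I(U_B;\hat X_B|X_B)\le2k.$$
Summing over periods gives $n^{-1}\sum_{i=1}^nI(U_i;\hat X_i|X_i)\le\gamma+T/n$. Also, by (4) and the independence of the noise,
$$n\,\mathrm E\,H_k(\hat X^n)+o(n)\ge H(\hat X^n)\ge I(X^n;\hat X^n|U^T)\ge\sum_{i=1}^nI(X_i;\hat X_i|U_i).$$
Averaging (14) over $i$ now gives $\mathrm E\,\mathcal E_k(\hat X^n)\ge\alpha D_\alpha+\gamma-o(1)$. Comparison with (15) completes the proof. ∎

### B. Coefficients computed in polynomial time

A *$t$-sparse sample* consists of $t$ distinct random indices $i_1,\dots,i_t\in\{1,\dots,N\}$ and one bit. In the *null* case the bit is uniform. In the *planted* case it is $s(i_1)\oplus\dots\oplus s(i_t)\oplus e$, where $e\sim\mathrm{Bern}(\eta)$ and the uniform secret $s\in\{0,1\}^N$ is common to all samples.

**Assumption 1** (sparse learning parity with noise). There are $\eta\in(0,1/2)$, $\delta>0$ and $t_0$ such that the following holds for each fixed $t\ge t_0$. Along no sequence $N\to\infty$ can circuits of size $2^{N^{o(1)}}$ distinguish the two cases from $N^{\delta t}$ samples with error probability tending to zero.

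Assumptions of this kind go back to Alekhnovich [21]; compare [22, Conjecture 4.1]. For $\delta<1/2$ and large $t$, the known algorithms take time $\exp(N^{\Omega(1)})$ [23], and there are corresponding sum-of-squares lower bounds [24]. Only the next theorem uses the assumption.

**Theorem 5.** Under Assumption 1, for every $\alpha>0$ there is $c>0$ such that the following hold for each fixed $\beta\in(0,1]$, along any infinite set of lengths $n$.

(a) If $k/\log\log n\to\infty$ and $j\ge\beta k$, then every polynomial-time rule $x^n\mapsto\hat x^n$ has $\liminf\Delta_n\ge c\beta$.

(b) If $j\ge\beta\log n$, then every lossy code with polynomial-time encoder and decoder satisfies
$$\liminf_n\max_{x^n}\left[\frac\ell n+\alpha d_n(x^n,\hat x^n)-\mathcal E_j^*(x^n)\right]\ge c\beta.$$

For (b), and for (a) with $k=\Theta(\log n)$, hardness against polynomial-size circuits suffices.

The proof is given in Appendix B. Under the hypotheses on $k$, Theorems 2 and 5(a) show that efficient coefficients can achieve $\Delta_n\to0$ if and only if $j=o(k)$. By (6) and part (b), the redundancy $\log S/\log n$ in Corollary 1 is optimal for $S=n^\beta$ among all polynomial-time codes, up to a factor independent of $\beta$.

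**Remark 3.** Some lower bound on $k$ of order $\log\log n$ is needed in (a). If $2^k\le\sqrt{\log n}$, there are only $n^{o(1)}$ kernels whose entries are positive multiples of $1/\lceil\log n\rceil$. Trying all of them, with all pins, comes within $O(1/\log n)$ of $\mathcal E_k^*$.

### C. Decreasing the slope gradually

The iteration of [1] starts from $z^n=x^n$ and repeatedly replaces $z^n$ by a minimizer of $\mathcal L_{\lambda_z}$, while the slope is lowered to its target $\alpha$. No such schedule is universal, however many steps it has.

**Proposition 1.** Let $X^n$ be fair coin flips and let $k\le\frac13\log n$. With probability tending to one, $X^n$ is the unique minimizer of $\mathcal L_{\lambda_{X}}$ at all slopes $\alpha'\ge\alpha$. The iteration then never moves, and its energy is $1-o(1)$, whereas $C_{\rm b}<1$.

*Proof.* The count of a given word of length $k+1$ has mean $\nu=n2^{-k-1}$. Two occurrences at distance $s\le k$ have joint probability at most $2^{-k-1-s}$, so the variance is at most $3\nu$. By Chebyshev's inequality and the union bound, all counts lie in $(1\pm n^{-1/7})\nu$, except with probability at most $12\cdot4^kn^{-5/7}\to0$.

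On this event every coefficient is $1+O(n^{-1/7})$, and so is $H_k(X^n)$. Changing $m\ge1$ letters affects at most $(k+1)m$ windows. It therefore raises $n\mathcal L_{\lambda_X}$ by at least $m(\alpha-O(kn^{-1/7}))>0$. ∎

If the iteration is instead started at the target slope from either of our outputs, then by (5) every iterate keeps the bound of Theorem 1 or Theorem 2.

## VII. Conclusions

Universality of the Viterbi coder requires no optimization of its coefficients. A fixed table works over the whole range of context lengths in which the minimum energy is consistent. A greedy table adds a uniform guarantee for individual sequences, and it raises the order that can be matched from about $\log k$ to $o(k)$. Under Assumption 1, no efficient method can raise it further.

The computational lower bound is conditional, and it would be of interest to base it on $\mathrm P\ne\mathrm{NP}$. Our lower bounds also concern the worst sequence. We do not claim that the rate $(\log k)/k$ of Remark 1 is optimal for a fixed source.

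## Appendix A: Proof of Theorem 3

Steps 1–3 prove (a), and steps 4 and 5 prove (b).

**1) The benchmark.** Fix $M$ and let $Q$ attain $C_M$ in (7). Consider the model that emits independent words of law $Q$, with the emitted part of the current word as its state. It has at most $S=A^M$ states. By the choice of initial state, its word boundaries can be placed at any residue $a$ modulo $M$. Hence
$$nF_S(X^n)\le\sum_{\substack{0\le i\le n-M\\ i\equiv a\ (\mathrm{mod}\ M)}}G_Q(X_{i+1}^{i+M})+2M\alpha d_{\max}.$$
Averaging over $a$ and applying the ergodic theorem gives $\limsup F_S(X^n)\le C_M$ a.s.

**2) Upper bound.** By (11), the greedy table has $\limsup\mathcal E_k(\hat X^n)\le C_M$ a.s. for every $M$. The same then holds for exhaustive search. For $\lambda^{\rm u}$, fix $j\ge1$. Theorem 1, followed by (11) with $j$ in place of $k$, gives
$$\limsup\mathcal E_k(\hat X^n)\le\limsup\mathcal E_j^*(X^n)\le C_M+c_A\frac{\log(2Sj)}j\quad\text{a.s.}$$
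Let $j\to\infty$ and take the infimum over $M$. In all three cases, $\limsup\mathcal E_k(\hat X^n)\le C$ a.s.

**3) Lower bound.** Subtracting $\min_bd(a,b)$ from $d(a,\cdot)$ does not change the outputs. By the ergodic theorem it shifts both sides of (13) equally in the limit. So assume that these minima are zero.

Kieffer's sample converse [19] states that if a sequence of prefix codes reproduces every source word within distortion $D>0$, then its rates have lower limit at least $R(D,\mathbf X)$ a.s. For each rational $D>0$, apply it to the following code. Send a flag bit, followed by our codeword if $d_n(x^n,\hat x^n)\le D$, and by a fixed-length description of a zero-distortion reconstruction otherwise.

It follows that, almost surely, along any subsequence on which $d_n(X^n,\hat X^n)\to D_0$ and for every rational $D>D_0$,
$$\liminf\left[\frac{\ell(\hat X^n)}n+\alpha d_n(X^n,\hat X^n)\right]\ge R(D,\mathbf X)+\alpha D_0\ge C-\alpha(D-D_0).$$
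The distortions are bounded, so the lower limit along the full sequence is at least $C$. By (4), $\ell(\hat X^n)/n\le H_k(\hat X^n)+o(1)$. With step 2, this proves both claims in (a).

**4) Necessity of $k_n\to\infty$.** Suppose $k_n=k$ infinitely often. Let the source repeat $0^{k+1}1$ with a uniform phase, so that $C=0$. If $\mathcal E_k^*\to0$ along these $n$, then the minimizers have vanishing distortion. Their word frequencies of length $k+1$ then converge to those of the source. In the source, $0^k$ is followed by each of $0$ and $1$ with positive probability. So $H_k$ has a positive limit, a contradiction.

**5) Necessity of $A^{k_n}=o(n)$.** Suppose $A^{k_n}\ge\epsilon n$ infinitely often. Let $k'\le k_n$ be the least integer with $A^{k'}\ge\epsilon n$, and pass to a subsequence on which $nA^{-k'}\to\nu\in(0,\infty)$. Let the source be i.i.d. uniform.

A fraction at least $1-A^{-1}-A^{-2}\ge1/4$ of the words of length $k'$ have no nonempty proper prefix that is also a suffix [20]. Occurrences of such a word cannot overlap, and occurrences at disjoint positions are independent. The $s$th factorial moment of its count therefore tends to $\nu^s$, uniformly over these words. So it occurs exactly once with probability $\nu e^{-\nu}+o(1)$.

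The expected fraction of positions with a unique context of length $k'$ is thus at least $e^{-\nu}/4-o(1)$. These positions contribute nothing to $H_{k'}$. Hence, for every $\alpha$,
$$\mathrm E\,\mathcal E_{k_n}^*(X^n)\le\mathrm E\,H_{k'}(X^n)\le\left(1-\tfrac14e^{-\nu}\right)\log A+o(1).$$
But $C=\log A-\log(1+(A-1)2^{-\alpha})$ exceeds this limit for large $\alpha$. By bounded convergence, (13) fails. ∎

## Appendix B: Proof of Theorem 5

We turn sparse samples into a source sequence that is nearly uniform in the null case. In the planted case, a good reconstruction can record partial sums of the secret in its choice of cosets, at no extra rate or distortion. This makes the noisy parities predictable from a short context.

In case (b), set $k=\lfloor\log n\rfloor$. In both cases $j\ge\beta k$. "With high probability" means with probability tending to one.

**1) Parameters.** Put $R=1-h(D_\alpha)$ and $m=\lfloor\beta k/4\rfloor$. There is a linear code $\mathcal C\subset\{0,1\}^m$ with covering radius at most $D_\alpha m$ and dimension $a=mR+O(\log m)$ [25]. Indeed, one ball covers a fraction $2^{-mR-O(\log m)}$ of the space, and adjoining a suitable generator reduces the uncovered fraction to at most its square. The sphere-covering bound gives $a\ge mR$.

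Let $N=2^a$. Identify $\{1,\dots,N\}$ with $\{0,1\}^a$, and write $\mathbf c(i)$ for the codeword with label $i$. Fix a leader of weight at most $D_\alpha m$ in each coset. Put $w=\min\{a,m-a\}$ and choose distinct cosets $\mathcal C_\sigma$ for $\sigma\in\{0,1\}^w$. Let
$$t=\max\left\{t_0,\left\lceil\frac9{\delta\beta R}\right\rceil\right\},\qquad T=(2t+1)m,\qquad \Gamma=\frac{\min\{R,1-R\}\,(1-h(\eta))}{2t+1}.$$
Then $\Gamma\ge2c\beta$ for some $c>0$ independent of $\beta$.

Let $n'$ be $\min\{4^k,\sqrt{n2^k}\}$ in case (a) and $n$ in case (b), rounded up to a multiple of $T$. Put $f=n'/T$, so that $f\le4^k$. In case (a) we have $2^k=o(n')$ and $n'=o(n)$.

**2) The source sequence.** A *vector sample* $(i_1,\dots,i_t,b)$ has $b\in\{0,1\}^w$. In the null case $b$ is uniform. In the planted case $b=s(i_1)\oplus\dots\oplus s(i_t)\oplus e$, where $s$ is now a uniform map into $\{0,1\}^w$ and $e$ has i.i.d. $\mathrm{Bern}(\eta)$ entries.

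Each vector sample gives a *frame* of $2t+1$ slots of length $m$:

- For $1\le l\le t$, slot $2l-1$ is $\mathbf c(i_l)$ plus a uniformly random coset leader.
- For $1\le l\le t$, slot $2l$ is uniform on $\{0,1\}^m$.
- The last slot is $\mathbf c(b,b')$ plus a uniformly random coset leader, where $b'$ is uniform on $\{0,1\}^{a-w}$.

All these choices are independent. Concatenate $f$ frames to form $X^{n'}$, and let $X^n$ be the first $n$ letters of its periodic extension.

**3) The planted case.** Let $\sigma_0=0$ and $\sigma_l=\sigma_{l-1}\oplus s(i_l)$. Reconstruct each odd slot by its codeword, and slot $2l$ by a nearest point of $\mathcal C_{\sigma_l}$. The distortion is at most $D_\alpha+o(1)$.

For fixed $s$, assign probabilities to the reconstructed slots as follows.

- In slot $2l-1$ with $l\le t$, use the uniform law on $\mathcal C$.
- In slot $2l$, use the uniform law on $\mathcal C_{\sigma_l}$. The preceding slot reveals $i_l$, and for $l>1$ the one before it reveals $\sigma_{l-1}$.
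- In the last slot, give $\mathbf c(b,b')$ probability $2^{w-a}\eta^{|e|}(1-\eta)^{w-|e|}$, where $e=b\oplus\sigma_t$ and $|e|$ is its weight. The preceding slot reveals $\sigma_t$.

Factored letter by letter, these laws are kernels of order $3m$ with period $T$. Each frame costs $O(T)$ bits. By the law of large numbers, with high probability the average cost of a frame is
$$(2t+1)a-w(1-h(\eta))+o(m).$$
The truncation at $n$ affects $o(n)$ letters.

Apply Lemma 1 with $\mu=3m$ and order $4m\le j$. Its last term is $\log(T+m)/(m+1)=o(1)$. So, with high probability,
$$\mathcal E_j^*(X^n)\le C_{\rm b}-\Gamma+o(1).\tag{B-1}$$

**4) The null case.** If the indices were drawn with replacement, $X^{n'}$ would be exactly uniform. Hence each of its values has probability at most $2^{-n'}(1-t/N)^{-tf}=2^{-n'+o(n')}$. For any fixed nonnegative $Q$ of total mass at most one,
$$\mathrm E\sum_vQ(v)2^{-\alpha d(X^{n'},v)}\le2^{-n'+o(n')}(1+2^{-\alpha})^{n'}=2^{-n'(C_{\rm b}-o(1))}.$$
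By Markov's inequality, with high probability,
$$\min_v\left[\log\frac1{Q(v)}+\alpha d(X^{n'},v)\right]\ge n'(C_{\rm b}-o(1)).\tag{B-2}$$

In case (b), the same argument applies to the prefix $X^n$. Let $Q(v)$ be the sum of $2^{-\ell}$ over the codewords that decode to $v$. Then the cost of the code is at least $C_{\rm b}-o(1)$ with high probability.

In case (a), take $Q=Q_{k,n'}$. For any $y^n$, use (2) to write $n\mathcal E_k(y^n)$ as a sum of nonnegative terms, one for each position. By (3) and (B-2), each complete period of length $n'$ contributes at least $n'(C_{\rm b}-\rho(k,n')-o(1))$. Since $2^k=o(n')$ and $n'=o(n)$, it follows that $\mathcal E_k^*(X^n)\ge C_{\rm b}-o(1)$ with high probability.

**5) The test.** Suppose the conclusion fails. Then for infinitely many $n$ the worst-case excess is at most $\Gamma/2$. Build $X^n$, run the algorithm, and compute its energy in case (a) or its cost in case (b).

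By (B-1), the result is at most $C_{\rm b}-\Gamma/2+o(1)$ in the planted case. By step 4, it is at least $C_{\rm b}-o(1)$ in the null case. A threshold therefore distinguishes the two cases from $f$ vector samples with vanishing error. Since $2^m\le n$, this test has circuits of size polynomial in $n$.

**6) From vector samples to ordinary samples.** Replace the $w$ coordinates of $b$ by uniform bits, one coordinate at a time. Two adjacent distributions in this chain have acceptance probabilities differing by at least $1/(2w)$. They can be simulated from $f$ ordinary samples, planted or null respectively, by drawing the secrets and noise of the other coordinates ourselves.

Run the resulting test on $w^3$ batches of $f$ samples. In each batch, first add to the sample bits the corresponding parities of a fresh uniform secret. This preserves both distributions and makes the batches independent. By Hoeffding's inequality, comparing the fraction of acceptances with a threshold has error $e^{-\Omega(w)}$. The auxiliary randomness can be fixed by averaging.

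Since $\log N=(\beta R/4+o(1))k$, the number of samples used satisfies
$$w^3f\le2^{(2+o(1))k}\le N^{\delta t}$$
for large $n$. The circuit size is polynomial in $n$. This is $2^{N^{o(1)}}$ when $k/\log\log n\to\infty$, and it is polynomial in $N$ when $k=\Theta(\log n)$. This contradicts Assumption 1. ∎
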